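\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\inte}{int}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cP}{{\mathcal P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Tropical cycles as powers of a single Cartier divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The intersection product on smooth tropical varieties constructed in \cite{Al12} rests on writing the diagonal of a tropical linear space $L^n_d$ as a sum of products of Cartier divisors. We show that one divisor is enough if rational slopes are admitted, and not only for the diagonal: every cycle of codimension $k\geq 1$ on any matroid variety $X$ equals $\varphi^k\cdot X$ for a single piecewise linear function $\varphi$. Hence every cycle of positive codimension on a smooth tropical variety is locally such a power. More generally, every monic homogeneous polynomial over the ring of fan cycles in $\RR^n$ with rational weights splits into linear factors. We also show that the statement for smooth varieties cannot be made global, and that with integer slopes a cycle need not even be a product of divisors. Our terminology is that of \cite{AR10}.
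\end{abstract}

\maketitle

\section{Powers of divisors on tropical linear spaces}\label{sec-linear}

The main theorem of \cite{Al12} expresses the diagonal of $L^n_d\times L^n_d$, where $L^n_d=\max\{0,x_1,\ldots,x_n\}^{n-d}\cdot\RR^n$, as a sum of products of Cartier divisors. The aim of this section is to replace the diagonal by an arbitrary cycle, the ambient space by an arbitrary matroid variety, and the sum of products by a power of one function. This amounts to solving an equation for piecewise polynomials. We start from an arbitrary guess and push its error off the cones of a fan, one cone at a time.

Cycles in $\RR^n$ have finitely many cells and may have rational weights.

\begin{definition}
A \emph{$\QQ$-rational function} on $\RR^n$ is a rational function in the sense of \cite{AR10} divided by a positive integer. A \emph{matroid variety} is a fan cycle $B(M)/L$, where $B(M)$ is the Bergman fan of a loopfree matroid and $L$ is a rational subspace, possibly zero, of its lineality space (cf.\ \cite{FR13}). Examples are $\RR^n$, the spaces $L^n_d$ and their products.
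\end{definition}

\begin{theorem}\label{thm-main}
Let $X\subseteq\RR^n$ be a matroid variety and let $C$ be a subcycle of $X$ of codimension $k\geq1$. Then there is a $\QQ$-rational function $\varphi$ on $\RR^n$ such that
$$C=\varphi^k\cdot X.$$
\end{theorem}

\begin{remark}
Fran\c{c}ois and Rau \cite{FR13} and Shaw \cite{Sh13} extended the intersection product of \cite{Al12} to matroid varieties. In \cite{FR13} the diagonal, and every subcycle that is itself a matroid variety, is written as one product of different rational functions. For general subcycles, representations by sums of products, at least locally, are due to Fran\c{c}ois \cite{Fr13} and Esterov \cite{Es12}; see \cite{GS21} for the resulting duality. In $\RR^n$ every fan cycle is a linear combination of powers of hypersurfaces \cite{JY16}, and every cycle is a sum of products of divisors \cite{AHR16}. To our knowledge it was not known, even for $X=\RR^n$, that a multiple of every cycle is a single product.
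\end{remark}

From now on $V$ is a rational subspace of some $\RR^n$, with the Euclidean norm. All vectors, linear forms, coefficients and polyhedral cones that we choose are rational.

\begin{definition}[Piecewise polynomials]
A continuous function $f:V\to\RR$ is \emph{conewise linear} if there is a finite list of rational linear forms, its \emph{pieces}, such that at every point $f$ agrees with one of them. We only list pieces that agree with $f$ on a non-empty open set. Let $R^j=R^j(V)$ be the $\QQ$-span of the pointwise products of $j$ conewise linear functions, and let $R=\bigoplus_j R^j$.

A subset of $R^j$ is \emph{bounded} if there is a number $b$ with the following property: each of its elements is a sum of at most $b$ terms $cf_1\cdots f_j$, where $|c|\leq b$ and each $f_i$ has at most $b$ pieces, all of norm at most $b$. For vector valued maps these notions are meant coordinatewise.
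\end{definition}

The quotient of $R(\RR^n)$ by the ideal generated by the linear forms is the ring of fan cycles with rational weights. Under this isomorphism a product $f_1\cdots f_j$ corresponds to the intersection product $f_1\cdots f_j\cdot\RR^n$ (see \cite{KP08} and \cite[section 3]{Fr13}). We will deduce theorem \ref{thm-main} from the following property of this ring:

\begin{theorem}\label{thm-splitting}
Let $c_i\in R^i$ for $i=1,\ldots,k$. Then there are $f_1,\ldots,f_k\in R^1$ with
$$T^k+c_1T^{k-1}+\ldots+c_k\equiv(T-f_1)\cdots(T-f_k)$$
modulo the ideal of $R[T]$ generated by $V^*$.
\end{theorem}

An induction on $k$ requires a perturbed and uniform version of the equation $f^k\equiv q$. In it, and in all that follows, $x$ is the variable point of $V$.

\begin{theorem}\label{thm-tilted}
Let $k\geq1$ and let $\cQ\subseteq R^k$ be bounded. Then there is $\varepsilon>0$ such that for all $q\in\cQ$ and all rational $v\in V$ with $|v|<\varepsilon$ the equation
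$$f^k-q=\langle w,\,x-fv\rangle$$
has a solution $f\in R^1$, $w\in R^{k-1}\otimes V^*$. The solutions can be taken from a bounded set that depends only on $\cQ$.
\end{theorem}

We prove both theorems together, after a series of preparations.

\begin{notation}
A \emph{cone} is a subset of $V$ that is invariant under positive scaling. Polyhedral cones are closed and convex. Inclusions of cones, signs of functions on cones and words like open, closed, disjoint and neighbourhood refer to the intersections with the unit sphere.

Whenever $a\in V$ and $t\in V^*$ with $t(a)=1$ are given, we put $\bar V=\ker t$ and $\pi(x)=\bar x=x-t(x)a$. We write $\partial_ay\geq c$ if $y$ has slope at least $c$ along every line $s\mapsto x+sa$. Lipschitz constants are denoted by $\Lip$.
\end{notation}

\begin{remark}\label{rem-bounded}
Boundedness is preserved by sums, by products, by maxima of conewise linear functions, and by composition with bounded sets of conewise linear maps. It is also preserved by the following two operations.
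\begin{enumerate}
\item[(a)] If $Z:V\to V$ is conewise linear and $\Lip(Z-\id)\leq\frac12$, then $Z$ is a homeomorphism. Its inverse is conewise linear, and the pieces of $Z^{-1}$ are the inverses of those of $Z$.
\item[(b)] If $y\in R^1$ and $\partial_ay\geq\frac12$, then $\{y\geq0\}=\{t\geq h(\bar x)\}$ for some $h\in R^1(\bar V)$. The pieces of $h$ have the form $-\ell|_{\bar V}/\ell(a)$ for pieces $\ell$ of $y$.
\end{enumerate}
We will also use that a continuous piecewise affine function on $V$ with finitely many pieces is a maximum of minima of these pieces \cite{Ov02}.
\end{remark}

\begin{lemma}\label{lem-cutoff}
Let $C_1,C_2,C_3\subseteq V$ be finite unions of polyhedral cones, with $C_1$ and $C_2$ disjoint. Then there is a conewise linear map $\kappa:V\to V$ that is the identity on $C_1$, is zero on $C_2$ and maps $C_3$ into itself.
\end{lemma}
\begin{proof}
Take a complete simplicial fan in which each $C_i$ is the support of a subfan. Let $\kappa$ be linear on its cones, zero on the rays in $C_2$ and the identity on all other rays. Then $\kappa$ maps every cone of the fan into itself.
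\end{proof}

The induction hypothesis will enter only through the next lemma:

\begin{lemma}\label{lem-factor}
Let $j\geq1$ and assume that theorem \ref{thm-tilted} holds in degrees at most $j$. Let $t(a)=1$, let $\cQ\subseteq R^j$ be bounded and let $\delta>0$. Then for all sufficiently small rational $\eta>0$ and all $r\in\cQ$ we can write
$$t^j-\eta r=y_1\cdots y_j+\langle m,\bar x\rangle,\qquad \Lip(y_i-t)\leq\delta,$$
with $y_i\in R^1$ and $m\in R^{j-1}\otimes\bar V^*$ in bounded sets independent of $r$ and $\eta$.
\end{lemma}
\begin{proof}
For $j=1$ take $y_1=t-\eta r$. For $j\geq2$ choose a rational $\varepsilon>0$ with $\eta\leq\varepsilon^j\leq2\eta$. Apply theorem \ref{thm-tilted} to $q=\eta\varepsilon^{-j}r$ and $v=\varepsilon a$. As $x-fv=\bar x+(t-\varepsilon f)a$, we obtain
$$t^j-\eta r=(t-\varepsilon f)\Big(\sum_{i=0}^{j-1}(\varepsilon f)^it^{j-1-i}+\varepsilon^j\langle w,a\rangle\Big)+\varepsilon^j\langle w,\bar x\rangle .$$
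We have $\Lip(\varepsilon f)\leq\delta$ for small $\eta$. The second factor has the form $t^{j-1}-\varepsilon r'$ with $r'$ in a bounded set, so the claim follows by induction on $j$.
\end{proof}

To keep track of uniformity we work with \emph{families}. A family depends on a parameter $\nu$ that runs through the rational points of a neighbourhood of $0$ in some vector space. No continuity in $\nu$ is required. We will shrink the neighbourhood finitely many times, usually without saying so. The symbols $\to$ and $o(1)$ refer to $\nu\to0$, the value $\nu=0$ included. An object is \emph{fixed} if it does not depend on $\nu$. All cones are fixed unless they are defined by a family of functions.

\begin{definition}[Equations and pairs]
An \emph{equation} of degree $k\geq2$ on $V$ consists of a family of vectors $v\to0$ in $V$ and a homogeneous polynomial $\Phi(x,T)$ of degree $k$ in $T$ and finitely many fixed functions $\theta_i\in R^1$. The coefficients of $\Phi$ are bounded families of rational numbers, and the coefficient $c_0$ of $T^k$ satisfies $c_0\to1$.

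A \emph{pair} $F=(f,w)$ consists of bounded families $f\in R^1$ and $w\in R^{k-1}\otimes V^*$. Its \emph{error} is
$$e_F=\Phi(x,f)-\langle w,x-fv\rangle .$$
The error is \emph{supported} in a cone if it vanishes outside this cone for all $\nu$.
\end{definition}

\begin{definition}[Folds and variations]
Let $k=2$ and write $\Phi=c_0T^2+c_1(x)T+c_2(x)$. For a bounded family of linear forms $\ell$ and a real number $s$ we have, at every point $x$,
\begin{equation}\label{eq-fold}
e_{(f+s,\,w+s\ell)}-e_{(f,w)}=(c_0+\ell(v))\,s\,(s-s_\ell),
\end{equation}
where
$$s_\ell=\frac{\ell(x)-(2c_0+\ell(v))f-c_1-\langle w,v\rangle}{c_0+\ell(v)} .$$
The \emph{fold} of $F$ along $\ell$ is the pair $(f+s,w+s\ell)$ with $s=\max\{0,s_\ell\}$. It has the same error as $F$.

Let $N$ be a cone. For $k\geq3$, an \emph{$N$-variation} of $F$ is a pair that agrees with $F$ outside $N$. For $k=2$ it is a pair that agrees outside $N$ with a pair obtained from $F$ by finitely many folds. Since folds act pointwise, an $N$-variation of an $N$-variation is an $N$-variation.
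\end{definition}

\begin{definition}[Shears]
The \emph{shear} by a fixed linear form $\mu$ replaces $\Phi,v,f,w$ by
$$\Phi'(x,T)=\Phi(x,T-\mu(x)),\quad v'=\frac{v}{1+\mu(v)},\quad f'=f+\mu,\quad w'=w+\langle w,v\rangle\mu .$$
\end{definition}

One checks directly that $\langle w',x-f'v'\rangle=\langle w,x-fv\rangle$, so a shear preserves errors. Its inverse is the shear by $-\mu$. For $k=2$ it takes $(f+s,w+s\ell)$ to $(f'+s,w'+s\ell')$ with $\ell'=\ell+\ell(v)\mu$, so by \eqref{eq-fold} it takes folds to folds. We may therefore shear freely when looking for variations with a prescribed support of the error.

\begin{definition}[Quotients and lifts]\label{def-lift}
Let $(\Phi,v)$ be an equation and let $\Sigma$ be a complete simplicial fan on whose cones all $\theta_i$ are linear. Let $\sigma\in\Sigma$ be non-zero, let $a$ lie in its relative interior $\sigma^{ri}$, and let $t(a)=1$. On the open star $S_\sigma=\bigcup_{\sigma'\supseteq\sigma}(\sigma')^{ri}$ we have
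$$\theta_i(x)=\bar\theta_i(\bar x)+\theta_i(a)\,t(x)$$
for fixed functions $\bar\theta_i\in R^1(\bar V)$. Substituting this into $\Phi$ gives a polynomial $\Phi^a(\bar x,t,T)$ in the $\bar\theta_i$, $t$ and $T$. We write $v=\bar v+v_0a$ and divide with remainder with respect to $t$:
$$\Phi^a=\bar\Phi(\bar x,T)+(t-Tv_0)\,\Psi(x,T).$$
As $v_0\to0$, the coefficient of $T^k$ in $\bar\Phi$ tends to $1$. Thus $(\bar\Phi,\bar v)$ is an equation on $\bar V$.

For a pair $F=(f,w)$ we put $\bar w=w|_{\bar V}\in R^{k-1}\otimes\bar V^*$ and $\psi=\langle w,a\rangle-\Psi(x,f)$. Pairs correspond bijectively to \emph{triples} $(f,\bar w,\psi)$ of bounded families. On $S_\sigma$ we have
\begin{equation}\label{eq-error}
e_F=\bar\Phi(\bar x,f)-\langle\bar w,\bar x-f\bar v\rangle-(t-fv_0)\,\psi .
\end{equation}
The \emph{lift} $\Lambda\bar F$ of a pair $\bar F=(\bar f,\bar u)$ on $\bar V$ is the pair with triple $(\bar f\circ\pi,\bar u\circ\pi,0)$. On $S_\sigma$ its error is $e_{\bar F}\circ\pi$.
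\end{definition}

\begin{remark}\label{rem-liftfold}
Let $k=2$ and let $\Psi_T$ be the coefficient of $T$ in $\Psi$, a bounded family of numbers. Adding $(s,s\ell)$ to $\bar F$ adds $(s,s\ell')$ to $\Lambda\bar F$, where $\ell'=\ell\circ\pi+\Psi_T\,t$. At a point of $S_\sigma$ the two polynomials \eqref{eq-fold} in $s$ therefore coincide. So on $S_\sigma$ the lift of the fold of $\bar F$ along $\ell$ is the fold of $\Lambda\bar F$ along $\ell'$.
\end{remark}

The key step is to enclose a large part of $\sigma$ by a wall on which $\psi$ vanishes:

\begin{lemma}\label{lem-wall}
Let $k\geq2$ and assume that theorem \ref{thm-tilted} holds in degrees less than $k$. In the situation of definition \ref{def-lift}, let $\tau\subseteq\sigma^{ri}$ be a simplicial cone with generators $a,a_2,\ldots,a_d$. Let $U\subseteq S_\sigma\cap\{t>0\}$ be a polyhedral cone that is a neighbourhood of $\tau$. Then there is a polyhedral neighbourhood $U_0\subseteq\inte U$ of $\tau$ with the following property. For every pair $F$ there are, after a shear by a suitable multiple of $t$, a $U$-variation of $F$ with the same error and a bounded family $y\in R^1$ such that
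\begin{enumerate}
\item[(a)] $\partial_ay\geq\frac12$,
\item[(b)] $y>0$ on $U_0$ and $y<0$ outside $U$,
\item[(c)] the function $\psi$ of the variation vanishes on $\{y=0\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Step 1: A model for the wall.} Choose a polyhedral neighbourhood $U'\subseteq\inte U$ of $\tau$, and let $\bar\tau=\pi(\tau)$. Choose $\ell_0\in\bar V^*$ with $\ell_0(\bar a_i)=t(a_i)-\varepsilon$ for $i=2,\ldots,d$ and a small $\varepsilon>0$. Then $t>\ell_0(\bar x)$ on $\tau$. The cone $\{\bar x\in\bar\tau,\ t\geq\ell_0(\bar x)\}$ is generated by $a$ and the $a_i-\varepsilon a$, so it lies in $\inte U'$. Hence the closed cone
$$B=\{t\geq\ell_0(\bar x)\}\setminus\inte U'$$
is disjoint from $\bar\tau+\RR a$. By separation and compactness we can cover $B$ by closed cones $B_1,\ldots,B_p$ and find $\ell_j\in\bar V^*$ with $\ell_j<0$ on $\bar\tau$ and $\ell_j(\bar x)>0$ on $B_j$. For $(g,z)\in\RR\times\bar V$ we define
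$$G_0=g+\ell_0(z),\qquad G_j=\max\{G_{j-1},\,M_j\ell_j(z)-G_{j-1}\},\qquad G=G_p .$$
The numbers $M_j$ are chosen one after the other, so large that $G_j(0,z)=\ell_0(z)$ on $\bar\tau$ and $G_j(0,\bar x)>t(x)$ on $B_j$. As $G\geq G_j$ for all $j\geq 0$, the function
$$y_0=t-G(0,\bar x)$$
is positive on $\tau$ and negative outside $\inte U'$. We let $U_0$ be a polyhedral neighbourhood of $\tau$ on which $y_0>0$. It does not depend on $F$.

The function $G$ is $1$-Lipschitz in $g$. Moreover, $G_0^2-g^2=\ell_0\,(2g+\ell_0)$ and $G_j^2-G_{j-1}^2=M_j\ell_j\,(G_j-G_{j-1})$. So there is a fixed conewise linear map $\Gamma:\RR\times\bar V\to\bar V^*$ with
\begin{equation}\label{eq-G}
G(g,z)^2=g^2+\langle\Gamma(g,z),z\rangle .
\end{equation}

\emph{Step 2: The shear.} Let $F=(f,w)$ be given, and shear by $\lambda t$ with $\lambda\geq1$. In terms of the data before the shear, the new function $\psi$ is a polynomial in the $\bar\theta_i$, $t$, $f$ and the coordinates of $w$. If $v$ were zero, it would be
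$$\langle w,a\rangle+\frac{\Phi^a(\bar x,0,f+\lambda t)-\Phi^a(\bar x,t,f)}{t},$$
which is a polynomial in $\lambda$ with leading term $c_0\lambda^kt^{k-1}$. For fixed $\lambda$ the actual coefficients differ from these by $o(1)$, and $c_0\to1$. Hence there is a bounded set $\cQ\subseteq R^{k-1}$, \emph{independent of $\lambda$}, such that for every $\lambda\geq1$ we have
\begin{equation}\label{eq-psi}
\psi=\lambda^k\big(t^{k-1}-\lambda^{-1}r\big)\quad\text{with } r\in\cQ,
\end{equation}
as soon as $\nu$ is small enough in terms of $\lambda$. From now on all symbols refer to the sheared data.

\emph{Step 3: The case $k=2$.} By \eqref{eq-psi} we can fix $\lambda$ such that $\partial_a\psi\geq1$ everywhere and $\psi>0$ on $U_0$. The cone $U_0$ is convex and pointed. So we can cover $V\setminus\inte U$ by finitely many closed cones $B'$, each with a linear form $\ell$ that is positive on $B'$ and negative on $U_0$. In particular $\ell(a)<0$.

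For one such $B'$ we fold along $M\ell$. This replaces $\psi$ by
$$\psi+(M\ell(a)-\Psi_T)\,s,\qquad s=\max\{0,s_{M\ell}\}.$$
For fixed $M$ the function $s_{M\ell}$ differs from $M\ell-2f-c_1$ by a function with Lipschitz constant $o(1)$. Thus for large $M$ and then small $\nu$ the factor $M\ell(a)-\Psi_T$ is at most $-1$, while $s$ vanishes on $U_0$, is non-increasing in direction $a$ and exceeds $|\psi|$ on $B'$. So the new $\psi$ is nowhere larger than the old one, is unchanged on $U_0$, still satisfies $\partial_a\psi\geq1$ and is negative on $B'$. We treat the cones $B'$ one after the other and finally put $y=\psi$.

\emph{Step 4: The case $k\geq3$.} Put $Z(x)=x-f(x)\bar v$ and $z=\pi\circ Z=\bar x-f\bar v$. Note that $t\circ Z=t$. The number of pieces of $Z$ is bounded independently of $\lambda$, and $\Lip(Z-\id)=o(1)$ for fixed $\lambda$. By remark \ref{rem-bounded}, the functions $r\circ Z^{-1}$ lie in a bounded set independent of $\lambda$, again for $\nu$ small in terms of $\lambda$.

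Let $\delta>0$ be small. We fix $\lambda$ so large that lemma \ref{lem-factor} applies to this bounded set with $j=k-1$, $\eta=1/\lambda$ and $\delta/2$ in place of $\delta$. Composing the resulting identity with $Z$ gives bounded families $y_i$ and $m$ with
$$\psi=\lambda^ky_1\cdots y_{k-1}+\langle m,z\rangle,\qquad\Lip(y_i-t)\leq\delta .$$
There are at least two factors. We put $u=\frac12(y_1+y_2)$, $g=\frac12(y_1-y_2)$ and
$$y=u-G(g,z).$$
By \eqref{eq-G} we have $y_1y_2=u^2-g^2=y\,(u+G(g,z))+\langle\Gamma(g,z),z\rangle$. Hence
$$\psi=y\gamma+\langle m',z\rangle$$
for bounded families $\gamma$ and $m'$ of degree $k-2$. Since $\Lip(z-\bar x)=o(1)$ and $\bar x$ is constant in direction $a$, we get
$$\partial_ay\geq1-2\delta|a|-o(1),\qquad |y-y_0|\leq(2\delta+o(1))\,|x| .$$
If $\delta$ was chosen small enough in terms of $a$, $y_0$, $U_0$ and $U'$, then (a) holds, $y>0$ on $U_0$ and $y<0$ outside $U'$.

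By lemma \ref{lem-cutoff} there is a map $\kappa$ that is the identity on $U'$ and zero outside $\inte U$. Put $m''=m'\circ\kappa$. It vanishes outside $U$, because $m'$ has degree $k-2\geq1$. So the triple
$$\big(f,\ \bar w+(t-fv_0)\,m'',\ \psi-\langle m'',z\rangle\big)$$
defines a $U$-variation of $F$. The expression $\langle w,x-fv\rangle=\langle\bar w,z\rangle+\langle w,a\rangle(t-fv_0)$ is unchanged, and hence so is the error. Property (c) holds since $\{y=0\}\subseteq U'$.
\end{proof}

Inside the wall we can now make the pair constant in direction $a$:

\begin{lemma}\label{lem-cone}
In the situation of lemma \ref{lem-wall} put $\Omega=\{y\geq0\}$, so that $U_0\subseteq\Omega\subseteq U$. Then there are a $U$-variation $F_1$ of $F$ and a pair $\bar F$ on $\bar V$ such that
\begin{enumerate}
\item[(a)] $F_1=\Lambda\bar F$ on $\Omega$, and $e_{F_1}=e_F$ outside $\Omega$,
\item[(b)] every non-zero $\bar x\in\bar V$ is the projection of a point $x\in U\setminus U_0$ with $e_{\bar F}(\bar x)=e_F(x)$.
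\end{enumerate}
\end{lemma}
\begin{proof}
Let $(f,\bar w,\psi)$ be the triple of the variation from lemma \ref{lem-wall}. By remark \ref{rem-bounded} we have $\Omega=\{t\geq h(\bar x)\}$ for a bounded family $h$. Put
$$\iota(\bar x)=\bar x+h(\bar x)\,a,\qquad\rho(x)=\bar x+\min\{t(x),h(\bar x)\}\,a .$$
Let $F_1$ be the pair with triple $(f\circ\rho,\bar w\circ\rho,\psi\circ\rho)$, and let $\bar F=(f\circ\iota,\bar w\circ\iota)$. The map $\rho$ is the identity outside $\Omega$ and equals $\iota\circ\pi$ on $\Omega$. As $\psi\circ\iota=0$, this gives (a). Part (b) follows from \eqref{eq-error} at the point $x=\iota(\bar x)$.
\end{proof}

\begin{proposition}\label{prop-remove}
Let $k\geq2$ and assume that theorem \ref{thm-tilted} holds in degrees less than $k$. Let $F$ be a pair for an equation of degree $k$ on $V$. If its error is supported in a closed cone $E$ and $N\supseteq E$ is an open cone, then $F$ has an $N$-variation with error zero.
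\end{proposition}
\begin{proof}
We use induction on $\dim V$. For $V=0$ every error vanishes by homogeneity.

Choose a complete simplicial fan $\Sigma$ on whose cones all $\theta_i$ are linear and which has a subfan $K$ with $E\subseteq|K|\subseteq N$. Call a subfan $K'\subseteq K$ \emph{good} if for every open cone $N'\supseteq|K'|$ the pair $F$ has an $N$-variation with error supported in $N'$. The fan $K$ is good, and we have to prove that $\{0\}$ is good. So let $K'$ be good and let $\sigma\neq0$ be a maximal cone of $K'$. It suffices to show that $K''=K'\setminus\{\sigma\}$ is good. Let an open cone $N''\supseteq|K''|$ be given.

\emph{Step 1: Choice of neighbourhoods.} The closed cone $\sigma\setminus N''$ lies in $\sigma^{ri}$. Hence it lies in a simplicial cone $\tau\subseteq\sigma^{ri}$ with $\dim\tau=\dim\sigma$. Let $a$ be a generator of $\tau$ and let $t$ be positive on $\tau$ with $t(a)=1$. Choose a polyhedral neighbourhood $U\subseteq N\cap S_\sigma\cap\{t>0\}$ of $\tau$. Let $U_0$ be as in lemma \ref{lem-wall}, and let $U_1\subseteq\inte U_0$ be one more polyhedral neighbourhood of $\tau$.

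Let $L$ be the linear span of $\sigma$ and $\bar L=\pi(L)$, so that $L=\pi^{-1}(\bar L)$. As $U\subseteq S_\sigma$ and $\sigma$ is maximal in $K'$, we have
$$U\cap|K'|=U\cap L\subseteq\sigma\subseteq\tau\cup N''.$$
Therefore the closed cone
$$D=U\setminus(\inte U_1\cup N'')$$
is disjoint from $L$, and $\pi(D)$ is a closed cone disjoint from $\bar L$. Choose a finite union of polyhedral cones $\bar C\supseteq\pi(D)$ in $\bar V$ that is disjoint from $\bar L$. Put $\bar N=\bar V\setminus\bar C$, and choose a closed neighbourhood $\bar E\subseteq\bar N$ of $\bar L$. The cone $U\setminus\inte U_0$ does not meet the line $\RR a$. So the closed cone
$$D'=\{x\in U\setminus\inte U_0\mid\bar x\notin\inte\bar E\}$$
is disjoint from $L$, and $N'=(N''\cup\inte U)\setminus D'$ is an open neighbourhood of $|K'|$.

None of these choices involves the pair. As $K'$ is good, we may now replace $F$ by an $N$-variation and assume that $e_F$ is supported in $N'$. Then:
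\begin{enumerate}
\item[(i)] outside $U$, the error $e_F$ is supported in $N''$;
\item[(ii)] $e_F(x)=0$ for all $x\in U\setminus U_0$ with $\bar x\notin\bar E$.
\end{enumerate}

\emph{Step 2: Passing to the quotient.} After a shear, lemma \ref{lem-cone} provides $\Omega$, $F_1$ and $\bar F$. By (ii) the error of $\bar F$ is supported in $\bar E$. By induction $\bar F$ has an $\bar N$-variation $\bar F'$ with error zero.

If $k=2$, this variation involves finitely many folds. We apply them to $\bar F$, and we apply the corresponding folds from remark \ref{rem-liftfold} to $F_1$. This changes no errors and preserves the equality $F_1=\Lambda\bar F$ on $\Omega$. So in all cases we may assume that $\bar F'=\bar F$ on $\bar C$.

\emph{Step 3: Gluing.} By lemma \ref{lem-cutoff} there is a map $\kappa$ that is the identity on $U_1$, is zero outside $\inte U_0$ and maps $\bar C+\RR a$ into itself. The pair
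$$F_2=F_1+(\Lambda\bar F'-\Lambda\bar F)\circ\kappa$$
is a $U$-variation of $F$, and hence an $N$-variation. On $U_1$ it equals $\Lambda\bar F'$, so its error vanishes there. On $D\subseteq\bar C+\RR a$ it equals $F_1$. The error of $F_1$ on $D\cap\Omega$ is $e_{\bar F}\circ\pi=0$, and on $D\setminus\Omega$ it is $e_F$, which vanishes there by (ii). Outside $U$ the error of $F_2$ is $e_F$. By (i) and the definition of $D$, the error of $F_2$ is thus supported in $N''$. This shows that $K''$ is good.
\end{proof}

\begin{proof}[Proof of theorems \ref{thm-splitting} and \ref{thm-tilted}]
We prove theorem \ref{thm-tilted} by induction on $k$. For $k=1$ take $f=q$ and $w=0$. Let $k\geq2$. For a single function $Q\in R^k(\RR^m)$ we apply proposition \ref{prop-remove} with the parameter $\nu=v$, with $\Phi=T^k-Q$, $F=(0,0)$ and $E=N=\RR^m$. This yields a bounded family of solutions $(f_v,w_v)$ for all small $v$.

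Now let $\cQ$ be bounded. We write each $q\in\cQ$ as a sum of products and each factor as a maximum of minima of its pieces. This gives $q=Q\circ A$, where $A:V\to\RR^m$ lists all the pieces and $Q$ is a sum of products of max-min expressions in the coordinates. Here $m$ and the norm of $A$ are bounded in terms of $\cQ$, and only finitely many $Q$ occur. For small $v$ the functions $f=f_{Av}\circ A$ and $w=A^*\circ w_{Av}\circ A$ are defined and lie in a bounded set. They satisfy $f^k-q=\langle w,x-fv\rangle$. This proves theorem \ref{thm-tilted}.

Hence proposition \ref{prop-remove} holds in all degrees $k\geq2$. We apply it without parameter to $v=0$ and $\Phi=T^k+c_1T^{k-1}+\ldots+c_k$, and obtain a root $f_1\in R^1$ of $\Phi$ modulo linear forms. Dividing by $T-f_1$ and repeating the argument proves theorem \ref{thm-splitting}.
\end{proof}

\begin{remark}
Folding, and coning off a region bounded by the zero set of an auxiliary function, are ideas from the theory of piecewise linear isometries. In particular, lemma \ref{lem-cone} is modelled on Brehm's proof of his extension theorem \cite{Br81}. For $k=2$ and $v=0$ our equation is a polyhedral analogue of the Monge--Amp\`ere system, whose H\"older solutions are constructed by convex integration in \cite{LP17} and \cite{Le25}. We use no results of these papers.
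\end{remark}

We now return to tropical cycles:

\begin{corollary}\label{cor-operator}
Let $h_1,\ldots,h_r$ be $\QQ$-rational functions on $\RR^n$ and let $P$ be a homogeneous polynomial of degree $k\geq1$ with rational coefficients. Then there is a $\QQ$-rational function $\varphi$ on $\RR^n$ such that
$$P(h_1,\ldots,h_r)\cdot D=\varphi^k\cdot D$$
for all cycles $D$ in $\RR^n$.
\end{corollary}
\begin{proof}
By the max-min representation we can write $h_i=\theta_i\circ A$ with $\theta_i\in R^1(\RR^m)$ and an integer affine map $A:\RR^n\to\RR^m$. We include the coordinates of $\RR^n$ among the components of $A$, so that $A_*$ is injective. By theorem \ref{thm-splitting} there is $f\in R^1(\RR^m)$ with $f^k\equiv P(\theta_1,\ldots,\theta_r)$ modulo linear forms. Both sides thus cut out the same cycle from $\RR^m$. Intersecting a cycle with a product of functions is the same as intersecting it with the cycle that this product cuts out from $\RR^m$ \cite[corollary 9.8]{AR10}. So $P(\theta_1,\ldots,\theta_r)\cdot A_*D=f^k\cdot A_*D$. By the projection formula $\varphi=f\circ A$ has the required property.
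\end{proof}

\begin{proof}[Proof of theorem \ref{thm-main}]
Assume first that $X=B(M)$, and let $d=\dim X$. By corollary \ref{cor-operator} it suffices to cut out $C$ by a polynomial in rational functions on $\RR^n$. This is essentially known (cf.\ \cite[section 4]{Es12} and \cite{Fr13}). We give the short argument because we need globally defined functions.

Let $p:\RR^n\times\RR^n\to\RR^n$ be the first projection. By \cite[corollary 4.2 and theorem 4.5]{FR13} there is a product $\delta$ of $d$ rational fan functions on $X\times X$ with $C=p_*(\delta\cdot(X\times C))$. We extend these functions to $\RR^n\times\RR^n$. The cycle $\widetilde C=p_*(\delta\cdot(\RR^n\times C))$ has codimension $k$ in $\RR^n$. By \cite[corollary 5.5]{AHR16} every cycle in $\RR^n$ is cut out by a homogeneous polynomial in rational functions, say $X=\xi\cdot\RR^n$ and $\widetilde C=\zeta\cdot\RR^n$. The projection formula gives
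$$C=p_*\big(p^*\xi\cdot\delta\cdot(\RR^n\times C)\big)=\xi\cdot\widetilde C=\zeta\cdot X,$$
as required.

If $X=B(M)/L$, then $B(M)\cong X\times\RR^l$. We apply the above to $C\times\RR^l$ and intersect with the functions $\max\{0,u_1\},\ldots,\max\{0,u_l\}$, where the $u_i$ are the coordinates of $\RR^l$.
\end{proof}

\begin{example}
In general $\varphi$ is not convex, and its even powers can have negative weights. For $\varphi=\max\{0,\min\{x_1,x_2\}\}$ we have $\varphi^2\cdot\RR^2=-1\cdot\{0\}$.
\end{example}

\section{Powers of divisors on smooth varieties}\label{sec-smooth}

We now draw the consequences of section \ref{sec-linear} for diagonals and intersection products. The first one applies to $L^n_d$, and equally to every other cycle whose diagonal is cut out by functions on the ambient space:

\begin{corollary}\label{cor-diagonal}
Let $X$ be a cycle of dimension $d\geq1$ in $\RR^n$ such that
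$$\triangle_X=\sum_{i=1}^rh_{i,1}\cdots h_{i,d}\cdot(X\times X)$$
for rational functions $h_{i,j}$ on $\RR^n\times\RR^n$. Then $\triangle_X=\varphi^d\cdot(X\times X)$ for one $\QQ$-rational function $\varphi$. It can be chosen such that the intersection product defined by the $h_{i,j}$ as in \cite{Al12} is
$$D_1\cdot D_2=p_*\big(\varphi^d\cdot(D_1\times D_2)\big).$$
\end{corollary}
\begin{proof}
Apply corollary \ref{cor-operator} to the polynomial $\sum_ih_{i,1}\cdots h_{i,d}$.
\end{proof}

By a \emph{smooth tropical variety} we mean one that is locally isomorphic to matroid varieties, with the intersection product of \cite[section 6]{FR13}. This includes the smooth varieties of \cite{Al12}.

\begin{theorem}\label{thm-smooth}
Let $X$ be a smooth tropical variety and let $C$ be a subcycle of codimension $k\geq1$. Then every point of $X$ has a neighbourhood $W$ with a $\QQ$-rational function $\varphi$ such that on $W$ we have
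$$C=\varphi^k\cdot X\qquad\text{and}\qquad C\cdot D=\varphi^k\cdot D$$
for all subcycles $D$ of $X$.
\end{theorem}
\begin{proof}
Stars of matroid varieties are matroid varieties \cite[section 2]{FR13}. So a neighbourhood of the point is isomorphic to a neighbourhood of the origin in a matroid variety, on which $C$ agrees with a fan cycle. The first equation now follows from theorem \ref{thm-main}. It implies the second one by \cite[theorem 4.5 (6)]{FR13}, as the intersection product is defined locally.
\end{proof}

The following example shows that theorem \ref{thm-smooth} has no global counterpart:

\begin{example}
Let $X=\RR^2/(\ZZ u_1+\ZZ u_2)$, where $u_1,u_2$ is a basis of $\RR^2$ whose four coordinates are linearly independent over $\QQ$. A Cartier divisor on $X$ lifts to a piecewise affine function $\varphi$ on $\RR^2$ such that $\varphi(x+u_i)-\varphi(x)$ is affine with some rational slope $m_i$. Computing $\varphi(x+u_1+u_2)$ in two ways gives $m_1(u_2)=m_2(u_1)$, hence $m_1=m_2=0$. So the slopes of $\varphi$ are well-defined on the cells of a subdivision of $X$. The weight of a vertex in $\varphi^2\cdot X$ is $\sum_j\det(g_j,g_{j+1})$, where the $g_j$ are the slopes around it in counterclockwise order. Each edge contributes opposite terms at its two ends, so $\varphi^2\cdot X$ has degree zero. Thus no non-zero multiple of a point of $X$ is the square of a divisor.
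\end{example}

Theorem \ref{thm-splitting} also has a consequence in classical geometry. Vishik \cite[theorem 6.1]{Vi22} shows that every Chow class on a smooth projective variety becomes a polynomial in divisor classes on some blow-up. With rational coefficients one divisor suffices:

\begin{corollary}
Let $Y$ be a smooth projective complex variety and let $\alpha\in CH^k(Y)_\QQ$ with $k\geq1$. Then there are a smooth projective variety $Y'$, a birational morphism $\beta:Y'\to Y$ and a $\QQ$-divisor $D$ on $Y'$ with $\beta^*\alpha=D^k$.
\end{corollary}
\begin{proof}
By Vishik's theorem we may assume that $\alpha$ is a polynomial in very ample classes. Their complete linear systems define a morphism $Y\to Z=\prod_i\PP^{n_i}$ whose image meets the torus, and $\alpha$ is the pull-back of a class on $Z$. The rational Chow ring of a smooth complete toric variety is the ring of piecewise polynomials on its fan modulo linear forms. So by theorem \ref{thm-splitting} this class becomes a $k$-th power on the smooth projective toric variety $Z'$ given by a suitable refinement of the fan of $Z$. Let $Y'$ be a resolution of the rational map $Y\dashrightarrow Z'$.
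\end{proof}

\section{Products of divisors with integer slopes}\label{sec-integer}

By theorem \ref{thm-main}, some positive multiple of $C$ is the $k$-th power of a rational function with integer slopes. In this section we show that the multiple is needed in every codimension $k\geq2$, even if the $k$ factors may be different, and that no multiple works in all dimensions.

We use the following standard facts. Let $Z$ be a smooth projective complex toric variety. The ring $H^{2*}(Z,\ZZ)$ is the ring of integer cycles supported on the cones of its fan, and products of divisor classes correspond to products of rational fan functions (see \cite{FS97} and \cite[section 3]{Fr13}). For a prime $p$ let $\cP$ be the first Steenrod power on $H^{2*}(Z,\FF_p)$, which is $Sq^2$ for $p=2$. It commutes with pull-backs, and it is a derivation with $\cP(D)=D^p$ for all $D\in H^2(Z,\FF_p)$.

\begin{theorem}\label{thm-integer}
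Let $k\geq2$, let $p$ be a prime and let $n=2k(k+p-1)$. Then there is a fan cycle $C$ of codimension $k$ in $\RR^n$ with positive integer weights and the following property: if
$$m\cdot C=\varphi_1\cdots\varphi_k\cdot\RR^n$$
for an integer $m$ and Cartier divisors $\varphi_i$ with integer slopes, then $p$ divides $m$.
\end{theorem}
\begin{proof}
Let $Z=(\PP^{k+p-1})^{2k}$, with hyperplane classes $H_1,\ldots,H_{2k}$. Let $C$ be the fan cycle corresponding to
$$\alpha=H_1\cdots H_k+H_{k+1}\cdots H_{2k}.$$
Assume that $m\cdot C=\varphi_1\cdots\varphi_k\cdot\RR^n$ and $p\nmid m$. Passing to germs at the origin, we may assume that the $\varphi_i$ are fan functions. Then $m\,\beta^*\alpha=D_1\cdots D_k$ for a toric birational morphism $\beta:Z'\to Z$, with $Z'$ smooth and projective, and integer divisor classes $D_i$ on $Z'$. Modulo $p$ we obtain
$$\beta^*\cP(\alpha)=\beta^*\alpha\cdot\sum_iD_i^{p-1}.$$
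Applying $\beta_*$ shows that $\alpha$ divides $\cP(\alpha)$ in $H^{2*}(Z,\FF_p)$. The $H_i$ satisfy no relations of degree at most $k+p-1$. So $\alpha$ divides
$$\cP(\alpha)=H_1\cdots H_k\sum_{i\leq k}H_i^{p-1}+H_{k+1}\cdots H_{2k}\sum_{i>k}H_i^{p-1}$$
in the polynomial ring $\FF_p[H_1,\ldots,H_{2k}]$. Now substitute $H_1=s$, $H_2=-1/s$ and $H_i=1$ for $i\geq3$, where $s$ is an indeterminate. Then $\alpha$ becomes zero, whereas $\cP(\alpha)$ becomes $2-s^{p-1}-(-s)^{1-p}\neq0$. This is a contradiction.
\end{proof}

Denominators are also needed in corollary \ref{cor-diagonal}, already for the tropical plane:

\begin{example}
Let $X=L^3_2$. On $\RR^3\times\RR^3$ put
$$H_1=\max\{0,x_1,x_2,x_3\},\qquad H_2=\max\{0,y_1,y_2,y_3\}$$
and $K=\max\{0,x_1-y_1,x_2-y_2,x_3-y_3\}$. In the ring of fan cycles we have $X\times X=H_1H_2$, $\triangle_X=H_1K^3$ and $K^4=0$. Assume that $\triangle_X=\varphi^2\cdot(X\times X)$ for a Cartier divisor $\varphi$ with integer slopes. Its germ at the origin extends to an integer function on a smooth complete fan, so $\triangle_X=\varphi^2H_1H_2$. Modulo $2$ this gives
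$$\cP(\triangle_X)=(H_1+H_2)\cdot\triangle_X=2H_1\cdot\triangle_X=0 .$$
On the other hand, $\cP(H_1K^3)=H_1^2K^3=\triangle_{L^3_1}$. This cycle has weights one, so it is non-zero modulo $2$. Hence the diagonal of $L^3_2$ is the square of a $\QQ$-rational function, but not of a Cartier divisor with integer slopes.
\end{example}

\begin{remark}
We do not know whether the denominators in theorem \ref{thm-main} can be bounded in terms of $n$ alone for cycles with integer weights.
\end{remark}

\begin{thebibliography}{MMMM}

\bibitem[AHR16]{AHR16} Lars Allermann, Simon Hampe, Johannes Rau, \emph{On rational equivalence in tropical geometry}, Canad. J. Math. 68 (2016), 241--257; also at arxiv:1408.1537.

\bibitem[Al12]{Al12} Lars Allermann, \emph{Tropical intersection products on smooth varieties}, J. Eur. Math. Soc. 14 (2012), 107--126; also at arxiv:0904.2693.

\bibitem[AR10]{AR10} Lars Allermann, Johannes Rau, \emph{First steps in tropical intersection theory}, Math. Z. 264 (2010), 633--670; also at arxiv:0709.3705.

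\bibitem[Br81]{Br81} Ulrich Brehm, \emph{Extensions of distance reducing mappings to piecewise congruent mappings on $\RR^m$}, J. Geom. 16 (1981), 187--193.

\bibitem[Es12]{Es12} Alexander Esterov, \emph{Tropical varieties with polynomial weights and corner loci of piecewise polynomials}, Mosc. Math. J. 12 (2012), 55--76; also at arxiv:1012.5800.

\bibitem[Fr13]{Fr13} Georges Fran\c{c}ois, \emph{Cocycles on tropical varieties via piecewise polynomials}, Proc. Amer. Math. Soc. 141 (2013), 481--497; also at arxiv:1102.4783.

\bibitem[FR13]{FR13} Georges Fran\c{c}ois, Johannes Rau, \emph{The diagonal of tropical matroid varieties and cycle intersections}, Collect. Math. 64 (2013), 185--210; also at arxiv:1012.3260.

\bibitem[FS97]{FS97} William Fulton, Bernd Sturmfels, \emph{Intersection theory on toric varieties}, Topology 36 (1997), 335--353.

\bibitem[GS21]{GS21} Andreas Gross, Farbod Shokrieh, \emph{Cycles, cocycles, and duality on tropical manifolds}, Proc. Amer. Math. Soc. 149 (2021), 2429--2444; also at arxiv:1910.04805.

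\bibitem[JY16]{JY16} Anders Jensen, Josephine Yu, \emph{Stable intersections of tropical varieties}, J. Algebraic Combin. 43 (2016), 101--128.

\bibitem[KP08]{KP08} Eric Katz, Sam Payne, \emph{Piecewise polynomials, Minkowski weights, and localization on toric varieties}, Algebra Number Theory 2 (2008), 135--155.

\bibitem[Le25]{Le25} Marta Lewicka, \emph{The Monge--Amp\`ere system: convex integration in arbitrary dimension and codimension}, SIAM J. Math. Anal. 57 (2025).

\bibitem[LP17]{LP17} Marta Lewicka, Mohammad Reza Pakzad, \emph{Convex integration for the Monge--Amp\`ere equation in two dimensions}, Anal. PDE 10 (2017), 695--727; also at arxiv:1508.01362.

\bibitem[Ov02]{Ov02} Sergei Ovchinnikov, \emph{Max-min representation of piecewise linear functions}, Beitr\"age Algebra Geom. 43 (2002), 297--302.

\bibitem[Sh13]{Sh13} Kristin M. Shaw, \emph{A tropical intersection product in matroidal fans}, SIAM J. Discrete Math. 27 (2013), 459--491; also at arxiv:1010.3967.

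\bibitem[Vi22]{Vi22} Alexander Vishik, \emph{Isotropic motives}, J. Inst. Math. Jussieu 21 (2022), 1271--1330; also at arxiv:1904.09263.

\end{thebibliography}
\end{document}
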